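\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\bf Excited states with a macroscopic number of dark solitons:\\ spectrum and instability in the Thomas--Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The repulsive Gross--Pitaevskii equation with a harmonic trap and a semi-classical parameter $\eps$ has excited states with $m$ dark solitons whenever $(2m+1)\eps<1$. Their oscillation frequencies were approximated for fixed $m$ by Coles, Pelinovsky and Kevrekidis. We treat rigorously the range $\eps m\to\nu\in(0,\frac12)$, which contains all but a vanishing fraction of the admissible $m$. The eigenvalues of the linearization are shown to converge, with multiplicities, to those of an explicit fourth-order boundary-value problem. For small $\nu$ we expand the squared frequencies with an error $o(1)$, and we prove that the breathing mode of the soliton lattice resonates unstably with sound. As a result, for every small $\eps$, a positive fraction of the excited states is unstable with a growth rate bounded below independently of $\eps$.
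\end{abstract}

\section{Introduction}

Dark solitons in elongated Bose--Einstein condensates can be created in groups and followed through repeated oscillations and collisions \cite{Theo,Weller}. Large arrays of them have also been simulated \cite{WK}. In mean-field theory, a group of $m$ solitons at rest is a real stationary solution of the Gross--Pitaevskii equation with $m$ zeros. Its small oscillations are of two kinds: sound waves, which have positive energy, and displacements of the solitons, which have negative energy. A resonance between the two can make the state unstable \cite{ZAKP}.

Explicit formulas are available when the chemical potential $(2\eps)^{-1}$ is large. In the units used below, the hydrodynamic sound frequencies satisfy $\omega^2=2n(n+1)$ \cite{GP,Str}, and a single soliton has $\omega^2=2$ \cite{BA}. For fixed $m$, Coles, Pelinovsky \& Kevrekidis \cite{CPK} reduced the problem to a Toda lattice by a variational ansatz. They found the equilibrium positions and the further frequencies
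\begin{equation}\label{CPK}
\omega_j^2=j(j+1)\bigl(2|\log\eps|-\log|\log\eps|\bigr)+O(1),\qquad 1\le j\le m-1,
\end{equation}
and they anticipated instabilities in narrow intervals of $\eps$. Pelinovsky \cite{Pel} justified the stationary profiles for $m=1,2$ and discussed general fixed $m$.

At a given $\eps$, however, $m$ takes about $(2\eps)^{-1}$ values. A typical excited state has $m$ of order $\eps^{-1}$. Its solitons overlap strongly and fill a finite part of the cloud, so that the Toda reduction does not apply. We study this regime, $\eps m\to\nu\in(0,\frac12)$, and prove three results.
\begin{itemize}
\item For every such $\nu$, the spectrum of the linearization converges on bounded sets to that of the limiting problem (\ref{lim})--(\ref{bc}) (Theorem \ref{th1}).
\item For small $\nu$, the limiting soliton frequencies obey (\ref{CPK}) with $\nu$ in place of $\eps$, and the $O(1)$ term is found explicitly (Lemma \ref{scalar} and Theorem \ref{th2}).
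\item On infinitely many open intervals of $\nu$, the excited states are unstable for all small $\eps$, at a rate that does not tend to zero with $\eps$ (Theorem \ref{th3}).
\end{itemize}

Several ingredients are known. The equilibrium is governed by the classical adiabatic invariant, as in the work of Felmer, Mart\'inez \& Tanaka on highly oscillatory solutions \cite{FMT}, and we claim no novelty for it. Inside the lattice, the limiting system is a linearization of averaged equations of Whitham's type \cite{Whi}. For exactly periodic waves, such equations have been related to the spectrum through Evans functions; see, e.g., \cite{JZ}. Without a trap, the periodic waves in question are stable \cite{BDN} and have two gapless branches, one of negative energy \cite{MRP}. The main new step is the analysis at the ends of the lattice, where the local period diverges and averaging fails.

Section 2 introduces the exact and limiting problems. Sections 3 and 4 deal with the equilibrium and with the oscillations around it. Section 5 is devoted to small $\nu$. Section 6 compares the results with \cite{CPK} and lists what remains open.

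\section{Mathematical Setup}

We work with the Gross--Pitaevskii equation in the scaling of \cite{CPK},
$$
i\eps\psi_t+\eps^2\psi_{xx}+(\mu-|\psi|^2)\psi=0,\qquad \mu=\mu(x):=1-x^2 .
$$
An $m$-th excited state is any real solution of
\begin{equation}\label{stat}
\eps^2u''+(\mu-u^2)u=0,\qquad u(\pm\infty)=0,
\end{equation}
with exactly $m\ge1$ zeros. Neither uniqueness nor parity is assumed. By Sturm comparison, such a state requires $(2m+1)\eps<1$. This condition is also sufficient. Indeed, (\ref{stat}) rescales to $-v''+y^2v+v^3=\eps^{-1}v$, and the global bifurcation theorem \cite{Rab} gives an unbounded branch with $m$ zeros issuing from $\eps^{-1}=2m+1$, on which $v$ is bounded while $\eps^{-1}$ is.

Put $\psi=u+W+iZ$, linearize, and take $(W,Z)=(w,i\omega z/\eps)e^{i\omega t}$. With $\lambda=\omega^2$ this gives
\begin{equation}\label{eig}
L_+w=\lambda z,\qquad L_-z=\eps^2w,\qquad L_\pm=-\eps^2\partial_x^2-\mu+(2\pm1)u^2 .
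\end{equation}
A non-real eigenvalue $\lambda$ means linear instability with growth rate $|\mathrm{Im}\sqrt\lambda|$.

Let $\cS_\eps^\pm(\lambda)$ be the space of solutions of (\ref{eig}) with $w',z',xw,xz$ square integrable near $\pm\infty$. For bounded $\lambda$ the system is coercive on distant half-lines. By the Lax--Milgram lemma, these spaces are therefore two-dimensional and holomorphic in $\lambda$. The Evans function is the determinant formed from local holomorphic bases of the two spaces. Its zeros are the eigenvalues, and, as usual \cite{AGJ}, we count them by their order.

\medskip
{\bf Periodic waves.} Freeze $\mu>0$. For $0<E<\mu^2/2$, let $U(y;\mu,E)$ solve
$$
U_{yy}+(\mu-U^2)U=0,\qquad U(0)=0,\quad U_y(0)=\sqrt E,
$$
so that $U_y^2+\mu U^2-\frac12U^4=E$. Its first positive zero is a complete elliptic integral,
$$
\ell=\pi\mu^{-1/2}\,{}_2F_1\bigl(\tfrac14,\tfrac34;1;2E/\mu^2\bigr).
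$$
In particular $\partial_E\ell>0$. Put $h=\mu^2/2-E$, $\eta=h/\mu^2$ and $X=\sqrt{2\mu}\,\ell$. The logarithmic expansion of ${}_2F_1$ at $1$ \cite[\S15.8]{DLMF} gives
\begin{equation}\label{sep}
X=\log(32/\eta)+O(\eta X),\qquad \eta\,dX/d\eta=-1+O(\eta X),\qquad \eta\to0 .
\end{equation}
Define
$$
N=\int_0^\ell U^2dy,\quad I=\int_0^\ell U_y^2dy,\quad k=\frac1\ell,\quad \rho=\frac N\ell,\quad \kappa=\frac{3I}2,\quad
\gamma=\frac\ell2\Bigl(1-\frac{\rho^2}{2E}\Bigr).
$$
Then $\partial_EI=\ell/2$ and $\partial_\mu I=-N/2$, and $I$ increases with $E$ from $0$ to $\frac{2\sqrt2}3\mu^{3/2}$. Integration of $(UU_y)_y$ and $(U^3U_y)_y$ gives
\begin{equation}\label{vir}
\int_0^\ell\bigl(\tfrac12U^4+2U_y^2\bigr)dy=E\ell,\qquad \int_0^\ell U^2\bigl(\tfrac12U^4+4U_y^2\bigr)dy=EN .
\end{equation}

The symbols $\partial_\mu,\partial_E$ always refer to the variables $(\mu,E)$, while \emph{subscripts $\mu$ and $I$ denote derivatives in the variables $(\mu,I)$}. Thus $E_\mu=\rho$, $E_I=2k$ and $\rho_I=2k_\mu$. Since $E/\mu^2$ depends only on $I/\mu^{3/2}$, we have
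\begin{equation}\label{euler}
\mu\rho+2\kappa k=2E,\qquad \mu k_\mu+\kappa k_I=\tfrac12k,\qquad \mu\rho_\mu+2\kappa k_\mu=\rho .
\end{equation}
As $k_I<0$, the second relation gives $k_\mu>0$. The first one gives
\begin{equation}\label{gam}
\gamma=\mu^{-2}\bigl(h\ell+2\kappa-\kappa^2k/E\bigr),\qquad \mu\ell-N=2(h\ell+\kappa)/\mu .
\end{equation}

\medskip
{\bf The limiting problem.} For $a\in(0,1)$ and $|x|<a$, evaluate all these quantities at
\begin{equation}\label{prof}
\mu=1-x^2,\qquad I=\tfrac{2\sqrt2}3(1-a^2)^{3/2},
\end{equation}
and set $\nu(a)=\int_{-a}^ak\,dx$. On $(-a,a)$, consider the system for $Y=(\Theta,Q,\Phi,\Sigma)$,
\begin{equation}\label{lim}
\begin{aligned}
\Theta'&=\frac\rho{2E}\,Q-\gamma\Phi, &\qquad Q'&=-\tfrac12\lambda\rho_\mu\Theta-k_\mu\Sigma,\\
\Phi'&=\lambda k_\mu\Theta+k_I\Sigma, & \Sigma'&=\lambda\gamma\bigl(Q+\tfrac12N\Phi\bigr).
\end{aligned}
\end{equation}
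The unknowns describe the perturbations of the condensate phase, the mean current, the lattice phase and the action $I$. On $a<|x|<1$, continue $(\Theta,Q)$ continuously as a solution of
\begin{equation}\label{out}
\Theta'=Q/\mu,\qquad Q'=-\tfrac12\lambda\Theta .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\Phi(\pm a)=0,\qquad Q(\pm1)=0 .
\end{equation}
System (\ref{out}) is Legendre's equation of degree $\varsigma$, where $\lambda=2\varsigma(\varsigma+1)$. Hence $Q(1)=0$ is equivalent to
\begin{equation}\label{match}
P_\varsigma(a)\,Q(a)-(1-a^2)P_\varsigma'(a)\,\Theta(a)=0 .
\end{equation}
Let $\cS^\pm(\lambda)$ be the planes of solutions of (\ref{lim}) that satisfy the two conditions on the right and on the left, respectively. They define an Evans function as before. The following lemma justifies these definitions.

\begin{lemma}\label{basic}
The function $\nu(a)$ increases continuously from $0$ to $\frac12$. For each $a$, the coefficients of (\ref{lim}) are integrable, $\mu\ell-N$ is bounded, and $\ell$ is comparable to $\log\frac2{a-|x|}$. The Evans function of (\ref{lim})--(\ref{bc}) does not vanish identically.
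\end{lemma}

\begin{proof}
The first claim follows from $k_I<0$, $k\le\sqrt\mu/\pi$, and $k\to\sqrt\mu/\pi$ as $I\to0$. Next, $\partial_EI=\ell/2$ and (\ref{prof}) give
\begin{equation}\label{eta}
\int_0^\eta X\,d\eta=\tfrac83\bigl(1-(1-a^2)^{3/2}\mu^{-3/2}\bigr).
\end{equation}
So $c(a-|x|)^2\le\eta\le C(a-|x|)$, and the claim on $\ell$ follows from (\ref{sep}). By (\ref{gam}), $\gamma$ and $\mu\ell-N$ are bounded. Since $k'=-2xk_\mu$ and $k_\mu>0$, the function $k_\mu$ is integrable. By (\ref{euler}), so are $k_I$ and $\rho_\mu$.

For $\lambda=0$, the conditions (\ref{bc}) force $\Sigma=\Phi=Q=0$ and $\Theta=\mathrm{const}$. Suppose that nonzero eigenvalues accumulate at $0$. Suitably normalized eigenfunctions then tend to $(1,0,0,0)$. The last equation of (\ref{lim}) and $\int\Phi'=0$ show that $\Sigma/\lambda$ tends uniformly to $\sigma=\int k_\mu/\int|k_I|$. Put $\rho=\mu$ for $|x|>a$. Then $\int_{-1}^1Q'=0$ gives
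\begin{equation}\label{contra}
\int_{-1}^1\rho_\mu\,dx+2\sigma\int_{-a}^ak_\mu\,dx=0 .
\end{equation}
For $f=k$ or $\rho$ we have $f_\mu=\mu f_\mu-\frac12xf'$. By (\ref{euler}) and an integration by parts,
$$
\int k_\mu=\nu+\kappa\int|k_I|,\qquad \int\rho_\mu=\frac32\int\rho-2\kappa\int k_\mu .
$$
Thus $\sigma>\kappa$ and the left side of (\ref{contra}) is positive, a contradiction.
\end{proof}

\section{Equilibrium of $m$-solitons ($\eps m\to\nu$)}

In this section and the next, $\eps\to0$ along a sequence, $u$ is an $m$-th excited state, and $\eps m\to\nu\in(0,\frac12)$. The positive constants $c,C$ do not depend on $\eps$. We take $u>0$ near $+\infty$ and put
$$
p=\eps u',\qquad D=\mu-u^2,\qquad E_\eps=p^2+\mu u^2-\tfrac12u^4,\qquad h_\eps=\tfrac12\mu^2-E_\eps=\tfrac12D^2-p^2 .
$$
Then $E_\eps'=-2xu^2$ and $h_\eps'=-2xD$. In particular, $E_\eps$ is positive and is largest at $x=0$.

At a critical point $y$ of $u$ we must have $D(y)>0$. Otherwise, if for instance $y\ge0$ and $u(y)>0$, the function $u$ would be convex and increasing on $(y,\infty)$. Hence every critical point is a strict maximum of $|u|$, we have $|u|<1$, and the zeros $x_j$ interlace with the critical points $y_j$:
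$$
-1<y_0<x_1<y_1<\dots<x_m<y_m<1 .
$$
Sturm comparison gives $x_{j+1}-x_j\ge\pi\eps$. Write $h_j=h_\eps(y_j)=\frac12D(y_j)^2$.

Suppose that $y_m>0$ and let $x$ decrease from $y_m$ to $0$. While $D>0$, the function $h_\eps$ grows, and then $D^2\ge2h_\eps$ prevents $D$ from vanishing. So $D\ge\sqrt{2h_\eps}>0$ and $(\sqrt{2h_\eps})'\le-2x$, which gives
\begin{equation}\label{hlow}
\sqrt{2h_\eps(x)}\ge y_m^2-x^2,\qquad 0\le x\le y_m .
\end{equation}
The same holds on $[y_0,0]$ if $y_0<0$. This bound rules out stray solitons outside the lattice.

\begin{lemma}\label{equil}
Let $\nu(a)=\nu$. Then $y_0\to-a$, $y_m\to a$, and $E_\eps$ converges uniformly on $[-a,a]$ to the function $E$ given by (\ref{prof}). The measures $\eps\sum_j\delta_{x_j}$ converge weakly to $k\,dx$ on $(-a,a)$.
\end{lemma}

\begin{proof}
Along a subsequence, $E_\eps\to E_*$ uniformly on $[-1,1]$, and $[\min(y_0,0),\max(y_m,0)]$ tends to an interval $[a_-,a_+]$ of length at least $\pi\nu$. By (\ref{hlow}), $E_*<\mu^2/2$ on $(a_-,a_+)\cup\{0\}$. If $E_*(0)=0$, then $u\to0$ uniformly, because $\frac12u(y_j)^4\le E_\eps(y_j)$. Sturm comparison would then give $\nu\ge\pi^{-1}\int_{-1}^1\sqrt\mu\,dx=\frac12$. Therefore $E_*(0)>0$.

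Consider the component of $\{|x|<1:\ 0<E_*<\mu^2/2\}$ that contains $0$. On its compact subintervals $h_\eps>0$, hence $D>0$, so $(u,p)$ lies on a periodic orbit of the frozen equation. By continuous dependence, $u(x+\eps y)$ differs by $O(\eps)$ from a translate of $U(y;\mu(x),E_\eps(x))$, in $C^1$ on bounded intervals of $y$. It follows that $x_{j+1}-x_j=\eps\ell+O(\eps^2)$ and $E_*'=-2x\rho(\mu,E_*)$.

The last equation says that $I(\mu,E_*)$ is constant. Writing the constant as in (\ref{prof}), we see that the component is $(-a,a)$ and that $E_*=\mu^2/2$ at $\pm a$. Thus $[a_-,a_+]\subset[-a,a]$. Since the zeros fill $(-a,a)$, we get $y_0\to-a$ and $y_m\to a$. At most $C(1+\delta/\eps)$ zeros lie within $\delta$ of $\pm a$, so the measures converge and $\nu=\nu(a)$. This determines $a$, and the whole sequence converges.
\end{proof}

By Lemma \ref{equil}, $E_\eps\ge c$ and $\mu\ge c$ on $[y_0,y_m]$. On that interval $|p|\le1$, and $|p|\ge c$ wherever $|u|$ is small. Consequently, the points $y_j$ are at distance at least $c\eps$ from the zeros, and
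\begin{equation}\label{ulow}
|u(x)|\ge c\min\bigl\{1,\ \eps^{-1}\min_j|x-x_j|\bigr\},\qquad y_0\le x\le y_m .
\end{equation}
Also $D\ge c$ within $c\eps$ of each zero. Integration of $h_\eps'=-2xD$ then gives
\begin{equation}\label{hstep}
h_j-h_{j+1}\ge c\eps\qquad\text{if } y_j\ge a/2 \text{ and } j<m .
\end{equation}
Beyond $y_m$ the function $u$ decreases. It is described there by the following lemma.

\begin{lemma}\label{tail}
We have $u^2\to\mu$ locally uniformly on $(a,1)$, $u^2\ge c\mu$ on $[y_m,1]$, and $-\eps u'/u\ge\sqrt{x^2-1}$ for $x>1$.
\end{lemma}

\begin{proof}
Since $L_-u=0$, the operator $L_-$ with Dirichlet conditions is nonnegative on each nodal interval. Testing it with the first Dirichlet mode of $[x,x+\eps^{2/3}]$ gives $u^2\ge\mu-C_0\eps^{2/3}$ on $[y_m,1]$. By Helly's theorem and (\ref{stat}), every subsequence has a further subsequence with a pointwise limit $u_*$ on $(a,1)$ such that $(\mu-u_*^2)u_*=0$ a.e. The lower bound forces $u_*=\sqrt\mu$, and monotonicity makes the convergence locally uniform.

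The same bound gives $u^2\ge\mu/2$ wherever $u^2\ge C_0\eps^{2/3}$. The rest of $[y_m,1]$, if nonempty, is an interval $(x',1]$ of length $O(\eps^{2/3})$. The function $v=-\eps u'/u\ge0$ solves $\eps v'=v^2+D$, and $D\ge-C\eps^{2/3}$ on $[x',1+\eps^{2/3}]$. As $v$ does not blow up there, $v\le C\eps^{1/3}$ on $[x',1]$. Hence $u^2\ge c\eps^{2/3}\ge c'\mu$ on $[x',1]$.

For $x>1$ we have $\eps v'\le v^2-(x^2-1)$. If the right side were negative at one point, $v$ would later become negative.
\end{proof}

\section{Oscillations of $m$-solitons ($\eps m\to\nu$)}

For a solution of (\ref{eig}), the phase perturbation $z/u$ is singular at the zeros of $u$. We replace it by
$$
\theta=\frac{\eps pz'+(\mu-\frac12u^2)uz}{E_\eps}\quad\text{on }[y_0,y_m],\qquad \theta=\frac zu\quad\text{elsewhere}.
$$
The two expressions agree at $y_0$ and $y_m$. We also use the current $J=uz'-u'z$ and the perturbation $e=2\eps^2(u'w'-u''w)$ of $E_\eps$. Since $L_+u'=-2xu$, direct differentiation gives, on $[y_0,y_m]$,
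\begin{equation}\label{exact}
\begin{aligned}
z&=u\theta-\frac{\eps pJ}{E_\eps}, &\qquad J'&=-uw,\\
\theta'&=\frac{u^2J}{2E_\eps}-\frac{\eps pw}{E_\eps}+\frac{2\eps xupJ}{E_\eps^2}, & e'&=-4xuw-2\lambda u'z .
\end{aligned}
\end{equation}
Outside this interval, $J'=-uw$ and $\theta'=J/u^2$. At each zero put
$$
V_j=(\theta_j,J_j,\xi_j,e_j):=\bigl(\theta,\ J,\ w/u',\ e\bigr)(x_j).
$$
This is the Cauchy data of $(w,z)$ at $x_j$, rescaled independently of $\lambda$. Let $x_*=x_{j_*}$ be a zero nearest to the origin, and write $V_*=V_{j_*}$.

To a vector $V=(\Theta,K,\Xi,e)$ at a point $x\in(-a,a)$ we associate
\begin{equation}\label{change}
b=\lambda\Theta+2x\Xi,\qquad Y=\bigl(\Theta,\ K-\tfrac12\rho\,\Xi,\ k\,\Xi,\ \tfrac12(\ell e-Nb)\bigr).
\end{equation}
The map $V\mapsto Y$ is invertible. The interior of the lattice is treated in the next lemma.

\begin{lemma}\label{bulk}
Let $(w,z)$ solve (\ref{eig}) with $\lambda_\eps\to\lambda$, and let $V_*$ converge. Then $V_j-V(x_j)\to0$ uniformly for $x_j$ in compact subsets of $(-a,a)$, where $V(0)=\lim V_*$ and the associated function $Y$ solves (\ref{lim}).
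\end{lemma}

\begin{proof}
Fix a cell $[x_j,x_{j+1}]$ and assume, by linearity, that $|V_j|\le1$. Write $w=\xi_ju'+\tilde w$. Then
$$
L_+\tilde w=\lambda_\eps z+2x\xi_ju,\qquad \tilde w(x_j)=0,\qquad 2p(x_j)\,\eps\tilde w'(x_j)=e_j .
$$
By (\ref{exact}) and Gronwall's inequality in $y=(x-x_j)/\eps$, the functions $\theta,J,\tilde w,\eps\tilde w'$ are bounded on the cell. Hence
$$
J=J_j-\tfrac12\xi_ju^2+O(\eps),\qquad z=\theta_ju+O(\eps),\qquad E_\eps\theta'=\tfrac12u^2J-\xi_jp^2+O(\eps).
$$
Let $\delta=(\lambda_\eps\theta_j+2x_j\xi_j)\,\partial_\mu+e_j\,\partial_E$. With frozen parameters $(\mu(x_j),E_\eps(x_j))$ we have $u=\pm U+O(\eps)$, and therefore $\tilde w=\pm\delta U+O(\eps)$. Note that $\delta U=-U_y\,\delta\ell$ at $y=\ell$ and that $\delta N=2\int_0^\ell U\delta U\,dy$. Also, integration by parts in the equation for $e$ gives
$$
e_{j+1}-e_j=\int_{x_j}^{x_{j+1}}\Bigl[2\xi_ju^2-4xu\tilde w+\lambda_\eps\bigl(u^2\theta'+2p^2J/E_\eps\bigr)\Bigr]dx .
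$$
Using (\ref{vir}), we obtain
$$
\frac{V_{j+1}-V_j}\eps=\Bigl(\frac{NJ_j}{2E}-\frac{\ell\xi_j}2,\ \ -\frac{\delta N}2,\ \ -\delta\ell,\ \ 2N\xi_j-2x_j\delta N+\lambda_\eps\bigl(\ell J_j-\tfrac12N\xi_j\bigr)\Bigr)+O(\eps).
$$
By Lemma \ref{equil}, this is a consistent, hence convergent, Euler scheme for the linear system
$$
\Theta'=\frac{\rho K}{2E}-\frac\Xi2,\quad K'=-\frac{\delta N}{2\ell},\quad \Xi'=-\frac{\delta\ell}\ell,\quad
e'=2\rho\,\Xi-\frac{2x\,\delta N}\ell+\lambda\bigl(K-\tfrac12\rho\,\Xi\bigr),
$$
where now $\delta=b\,\partial_\mu+e\,\partial_E$.

It remains to pass to the variables (\ref{change}), in which $\Sigma=\delta I$ and $K=Q+\frac12N\Phi$. The equation for $\Theta$ in (\ref{lim}) is immediate. We have $\Phi'=\delta k-2xk_\mu\Xi$ and $Q'=-\frac12\delta\rho+x\rho_\mu\Xi$, and $\delta f=f_\mu b+f_I\Sigma$ turns these into the equations for $\Phi$ and $Q$. Finally, $E'=-2x\rho$ and $\partial_\mu\ell=-\partial_EN$ give
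$$
\ell e'-Nb'=2\lambda\gamma K-2x\ell\,\delta\rho,\qquad \ell'e-N'b=2x\ell\,\delta\rho .
$$
Adding these gives $\Sigma'=\lambda\gamma K$.
\end{proof}

Near $x=a$ and $x=1$ we use an energy estimate instead of averaging. On $[x_*,\infty)$, let $\xi$ be the step function equal to $\xi_j$ on $(y_{j-1},y_j)$ and to $\xi_{m+1}:=0$ on $(y_m,\infty)$. Its jumps $d_j=\xi_{j+1}-\xi_j$ occur where $u'=0$. Therefore
$$
w=\xi u'+r,\qquad r\in H^1,\qquad r(x_j)=0 .
$$
Define
$$
\|r\|_\eps^2=\int_{x_*}^\infty\bigl(\eps^2|r'|^2+(u^2+|\mu|)|r|^2\bigr)dx,\qquad
\cN^2=|V_*|^2+\|r\|_\eps^2+\frac1\eps\sum_{j=j_*}^mh_j|d_j|^2 .
$$

\begin{lemma}\label{edge}
In the setting of Lemma \ref{bulk}, assume that $(w,z)\in\cS_\eps^+(\lambda_\eps)$ and $\cN\le1$. Then $Y\in\cS^+(\lambda)$. If in addition $V_*\to0$, then $\cN\to0$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences.

\emph{Step 1: the displacement.} The Cauchy--Schwarz inequality gives $|\xi_j|^2\le2+2\sum_{j_*\le i<j}\eps/h_i$. The terms with $y_i<a/2$ have $h_i\ge c$, so their sum is bounded. For the others, (\ref{hstep}) gives $\eps/h_i\le C\min\{1,\log(h_i/h_{i+1})\}$. Use the first bound for $i=j-1$ and the second for smaller $i$. With (\ref{hlow}) and the monotonicity of $h_\eps$, this yields
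\begin{equation}\label{xilog}
|\xi(x)|^2\le C\log\frac2{y_m-x},\qquad x_*\le x<y_m .
\end{equation}
The bound passes to $\Xi$. Since $\Phi=\Xi/\ell$, Lemma \ref{basic} gives $\Phi(a)=0$.

\emph{Step 2: continuity at $x=a$.} The function $g=J-\frac12\xi D$ satisfies
$$
g'=-ur+x\xi-\tfrac12\sum_j\sqrt{2h_j}\,d_j\,\delta_{y_j}.
$$
An interval of length $l$ contains at most $C(1+l/\eps)$ points $y_j$. Hence $|g(x)-g(x')|\le C(|x-x'|+\eps)^{1/2}$, and $g$ converges uniformly up to $x=1$ to a continuous function $g_0$. On $[x_*,y_m]$ we get, from (\ref{exact}),
\begin{equation}\label{Jth}
|J|\le|g|+|\xi|,\qquad |\theta'|\le C(|g|+|\xi|+\eps|r|).
\end{equation}
Beyond $y_m$ we have $|\theta'|\le C|g|/\mu$ by Lemma \ref{tail}. So $\theta$ converges, locally uniformly on $[0,1)$, to a continuous function that extends $\Theta$. On $[0,a)$, Lemma \ref{bulk} gives $g_0=K-\frac12\mu\,\Xi=Q-\frac12(\mu\ell-N)\Phi$. Therefore $g_0(a)=Q(a)$.

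On compact subsets of $(a,1)$, we have $g=J$, and $w=r$ is bounded in $L^2$. By (\ref{eig}), its weak limit $w_0$ satisfies $2\mu w_0=\lambda\sqrt\mu\,\Theta$. Thus $(\Theta,g_0)$ solves (\ref{out}) on $(a,1)$.

\emph{Step 3: the edge of the cloud.} For $x>y_m$ we have $J(x)=\int_x^\infty ur$, so
$$
\Bigl|\frac{J(x)}{u(x)}\Bigr|^2\le W_\eps(x):=\int_x^\infty\frac{u(y)^2}{u(x)^2}\,\frac{dy}{u(y)^2+|\mu(y)|}\le\int_x^\infty\frac{dy}{u(x)^2+|\mu(y)|}.
$$
By Lemma \ref{tail}, $W_\eps\le C\log(4/|\mu|)$ for $x\le2$, and $W_\eps\le\eps|\mu|^{-3/2}$ for $x>1$. In particular, the $W_\eps$ have a common integrable majorant. Moreover $|g_0|^2\le C\mu\log(4/\mu)$ on $(a,1)$, so $g_0(1)=0$. This proves $Y\in\cS^+(\lambda)$.

\emph{Step 4: the case $V_*\to0$.} Now $Y=0$, and $\Theta=g_0=0$ on $[0,1)$ by Step 2. By (\ref{xilog}) and (\ref{Jth}), the functions $\xi,J,\theta'$ tend to zero in $L^2(x_*,y_m)$. Hence $z\to0$ in $L^2(x_*,\frac{1+a}2)$. By Step 3 and dominated convergence, $J/u\to0$ in $L^2(y_m,\infty)$.

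Let $\cA$ be the quadratic form of $L_+$ on $[x_*,\infty)$, and let $v=r-\xi u'$. Multiply $L_+w=\lambda_\eps z$ by $\bar v$, integrate, and take real parts. The cross terms cancel, and
\begin{equation}\label{energy}
\cA(r)=\cA(\xi u')+\mathrm{Re}\Bigl(\lambda_\eps\int z\bar v\,dx\Bigr)+O(|V_*|^2).
\end{equation}
Since $L_+u'=-2xu$, and $u'u''=0$ at $x_*$ and at each $y_j$,
$$
\cA(\xi u')=\int x|\xi|^2(D'+2x)\,dx=\int|\xi|^2(2x^2-D)\,dx-\sum_jy_j\sqrt{2h_j}\,\bigl(|\xi_{j+1}|^2-|\xi_j|^2\bigr)+O(|V_*|^2).
$$
The sum is at most $C(\eps\sum|\xi_j|^2)^{1/2}\le C\|\xi\|_{L^2}$ in absolute value. So $\cA(\xi u')\to0$.

Next let $H(x)=\int_x^\infty u\bar v$. The estimates of Steps 2 and 3, applied to $v$, give $|H|\le C(1+|\xi|)$ on $[x_*,y_m]$ and $|H/u|^2\le W_\eps$ beyond $y_m$. By (\ref{exact}),
$$
\int z\bar v\,dx=\theta(x_*)H(x_*)+\int_{x_*}^{y_m}\Bigl(\theta'H+\frac{(p^2\bar\xi-\eps p\bar r)J}{E_\eps}\Bigr)dx+\int_{y_m}^\infty\frac Ju\,\frac Hu\,dx\ \to\ 0 .
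$$
Thus (\ref{energy}) gives $\cA(r)\to0$.

As $L_-\ge0$ on each nodal interval, $\cA(r)\ge2\int u^2|r|^2$. Use Poincar\'e's inequality within $\eps/2$ of each zero, and (\ref{ulow}) and Lemma \ref{tail} elsewhere, to get
$$
\int\max(\mu,0)|r|^2\le\tfrac14\eps^2\int|r'|^2+C\int u^2|r|^2 .
$$
Since $\|r\|_\eps^2\le\cA(r)+2\int\max(\mu,0)|r|^2$, it follows that $\|r\|_\eps^2\le C\cA(r)\to0$.

Finally, $L_+r=\lambda_\eps z+2x\xi u-\sum_ju(y_j)\sqrt{2h_j}\,d_j\,\delta_{y_j}$, where $|u(y_j)|\ge c$. Test this equation with disjoint bumps of width $c\eps$ centered at the $y_j$, square, and sum. The result is
$$
\frac1\eps\sum_jh_j|d_j|^2\le C\int_{x_*}^{(1+a)/2}\bigl(\eps^2|r'|^2+|r|^2+|z|^2+|\xi|^2\bigr)dx\ \to\ 0 .
$$
Hence $\cN\to0$.
\end{proof}

The two lemmas give the main result.

\begin{theorem}\label{th1}
Let $\eps\to0$ and $\eps m\to\nu=\nu(a)\in(0,\frac12)$, and let $u$ be any $m$-th excited state. Let $\mathcal O\subset\mathbb C$ be a bounded open set with no eigenvalue of (\ref{lim})--(\ref{bc}) on its boundary. Then, for small $\eps$, problems (\ref{eig}) and (\ref{lim})--(\ref{bc}) have the same number of eigenvalues in $\mathcal O$, counted with multiplicity.
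\end{theorem}

\begin{proof}
For bounded $\lambda$ and small $\eps$ we have $\cN\le C|V_*|$ on $\cS^+_\eps(\lambda)$. Otherwise a sequence with $\cN=1$ and $V_*\to0$ would contradict Lemma \ref{edge}.

Identify solutions with their data $V_*$ or $V(0)$ in $\mathbb C^4$. If $\lambda_\eps\to\lambda$, Lemma \ref{edge} now shows that every limit of unit vectors of $\cS_\eps^+(\lambda_\eps)$ lies in $\cS^+(\lambda)$. Both spaces have dimension two, so $\cS_\eps^+\to\cS^+$ locally uniformly in $\lambda$. The same argument for $u(-x)$ gives $\cS_\eps^-\to\cS^-$.

Near any $\lambda_0$, write these planes as graphs over $\cS^\pm(\lambda_0)$. This gives holomorphic bases that converge uniformly, so the Evans functions converge. The limit is not identically zero by Lemma \ref{basic}, and Hurwitz's theorem applies.
\end{proof}

\section{Dilute lattices ($\nu\to0$)}

We now study the limiting problem for small $a$. Put
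$$
s=x/a,\qquad \beta=-\log(1-s^2),\qquad \Lambda=\log(1/\nu),
$$
and let $X_0$ and $k_0$ be the values of $X$ and $k$ at $x=0$. From (\ref{sep}) and (\ref{eta}) we obtain $\eta(X+1)=4a^2(1-s^2)(1+O(a^2))$. Taking logarithms gives, uniformly in $|s|<1$,
\begin{equation}\label{Xas}
X-\log(X+1)=\log(8/a^2)+\beta+O(a^2),\qquad 0\le X-X_0=\beta+O\bigl((1+\beta)/X_0\bigr).
\end{equation}
Differentiation of (\ref{eta}) gives $X\eta_\mu=4+O(a^2)$, so that $\ell_\mu=-2\sqrt2\,(\eta X)^{-1}(1+O(a^2X_0))$. Hence
\begin{equation}\label{kq}
k=\frac{\sqrt2}X\bigl(1+O(a^2)\bigr),\qquad q:=\frac{k^2}{a^2k_\mu}=\sqrt2\,(1-s^2)\,\frac X{X+1}\bigl(1+O(a^2X_0)\bigr).
\end{equation}
In particular $\nu=2\sqrt2\,aX_0^{-1}(1+o(1))$, and (\ref{Xas}) gives
\begin{equation}\label{X0}
X_0=2\Lambda-\log\Lambda+5\log2+o(1).
\end{equation}

To separate the solitons from the sound, put $G=Q-\kappa\Phi/\mu$ and $T=\lambda\Theta-\mu\Sigma/\kappa$. By (\ref{euler}), the equations for $Q,\Phi,\Sigma$ in (\ref{lim}) become
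\begin{align*}
G'&=-\frac{\lambda\rho}{2\mu}\Theta-\frac{\kappa k}{2\mu^2}(\lambda\Theta-T)-\frac{2\kappa x}{\mu^2}\Phi,\qquad
\Phi'=k_\mu T+\frac k{2\mu}(\lambda\Theta-T),\\
T'&=\lambda\Bigl(\frac\rho{2E}-\frac{\mu\gamma}\kappa\Bigr)Q-\lambda\gamma\Bigl(1+\frac{\mu N}{2\kappa}\Bigr)\Phi+\frac{2x}\mu(\lambda\Theta-T).
\end{align*}
By (\ref{euler}) and (\ref{gam}), up to errors $O(a^2)$,
$$
\mu=2E=1,\qquad \kappa=\sqrt2,\qquad \rho=1-2\sqrt2\,k,\qquad \gamma=2\sqrt2-4k .
$$
Fix $R>0$, let $|\lambda|\le R\Lambda$, and rescale $(G,\Phi,T)=(a\hat G,a\hat\Phi,a^2\hat T)$. The coefficient matrix then differs by $O(a^2\Lambda^2)$ in $L^1(0,1)$ from that of the \emph{model system}
\begin{equation}\label{model}
\begin{aligned}
\Theta_s&=0, &\qquad \hat G_s&=-\tfrac12\lambda(1-\sqrt2\,k)\Theta,\\
\hat\Phi_s&=a^2k_\mu\hat T+\tfrac12\lambda k\Theta, & \hat T_s&=-\lambda(\ell\hat\Phi+\hat G-2s\Theta).
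\end{aligned}
\end{equation}
For $\Theta=\hat G=0$, the model reduces to a regular Sturm--Liouville problem,
\begin{equation}\label{SL}
\hat\Phi_s=a^2k_\mu\hat T,\qquad \hat T_s=-\lambda\ell\hat\Phi,\qquad \hat\Phi(\pm1)=0 .
\end{equation}
It takes the place of the linearized Toda lattice of \cite{CPK}. Let $\mathcal H$ be the completion of $C_c^\infty(-1,1)$ in the norm $\|\zeta\|_{\mathcal H}^2=\int((1-s^2)|\zeta_s|^2+|\zeta|^2)ds$. This is the form domain of the Legendre operator, with eigenvalues $j(j+1)$ and eigenfunctions $P_j$.

\begin{lemma}\label{scalar}
The eigenvalues $\lambda_0<\lambda_1<\dots$ of (\ref{SL}) satisfy $\lambda_0=2$ and $\lambda_j\ge c\Lambda j^2$. For each fixed $j$, as $\nu\to0$,
\begin{equation}\label{freq}
\lambda_j=2+j(j+1)\bigl(2\Lambda-\log\Lambda+5\log2-1+\beta_j\bigr)+o(1),
\end{equation}
where $\beta_j=-(j+\frac12)\int_{-1}^1P_j^2\log(1-s^2)\,ds$. The eigenfunction is a multiple of $k\zeta$, where $\zeta\to P_j$ in $\mathcal H$.
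\end{lemma}

\begin{proof}
Since $k_s=-2a^2sk_\mu$, the positive function $\hat\Phi=k$ is an eigenfunction with $\lambda=2$. The substitution $\hat\Phi=k\zeta$ gives
\begin{equation}\label{zeta}
-(q\zeta_s)_s=(\lambda-2)k\zeta,\qquad k\hat T=q\zeta_s-2sk\zeta .
\end{equation}
It preserves $C_c^\infty$, so by (\ref{kq}) the new form domain is $\mathcal H$. Up to a factor $1+O(a^2X_0)$, the Rayleigh quotient for $(\lambda-2)/X_0$ is
$$
\int(1-s^2)\frac X{X+1}|\zeta_s|^2ds\Big/\int\frac{X_0}X|\zeta|^2ds .
$$
The lower bound on $\lambda_j$ follows by the min-max principle.

We have $|\zeta|^2\le C(1+\beta)\|\zeta\|^2_{\mathcal H}$. By (\ref{Xas}), the numerator and the denominator therefore differ from those of the Legendre problem by $O(X_0^{-1})\|\zeta\|_{\mathcal H}^2$. By regular perturbation theory for a simple eigenvalue, the eigenfunction converges in $\mathcal H$, and the eigenvalue equals the quotient at $P_j$ up to $O(X_0^{-2})$. That quotient is $j(j+1)\bigl(1+(\beta_j-1)/X_0\bigr)+O(X_0^{-2})$. Now use (\ref{X0}).
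\end{proof}

Since $\beta_1=\frac83-2\log2$, the breathing mode has
\begin{equation}\label{breath}
\lambda_1=4\Lambda-2\log\Lambda+6\log2+\tfrac{16}3+o(1).
\end{equation}

We return to the full system. Write $f=\tO(a^\alpha)$ if $|f|\le a^\alpha e^{C\sqrt\Lambda}$, and call $f$ \emph{moderate} if both $f$ and $1/f$ are $\tO(1)$. Note that $e^{C\sqrt\Lambda}=a^{-o(1)}$.

By (\ref{Xas}) and (\ref{kq}), $\int_0^1a^2k_\mu\,ds\le C/\Lambda$ and $\int_0^1\ell\,ds\le C\Lambda$. In the variables $(\Theta,\hat G/\Lambda,\hat\Phi/\sqrt\Lambda,\hat T/\Lambda^2)$, the matrix of (\ref{model}) thus has $L^1$ norm $O(\sqrt\Lambda)$. By Gronwall's inequality, the fundamental matrices of the true and model systems are $\tO(1)$, as are their inverses, and they differ by $\tO(a^2)$. The hypergeometric series shows that $P_\varsigma$ and its first two derivatives are $\tO(1)$ on $[0,\frac12]$.

Consider the four solutions of the true system whose values of $(\Theta,\hat G,\hat\Phi,\hat T)$ at $s=0$ are
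$$
(1,0,0,0),\qquad(0,0,0,1),\qquad(0,1,0,0),\qquad(0,0,1,0).
$$
For the $i$-th of them, put
$$
\varphi_i=\hat\Phi_i(1),\qquad \tau_i=\hat T_i(1),\qquad B_i=aP_\varsigma(a)\hat G_i(1)-(1-a^2)P_\varsigma'(a)\Theta_i(1).
$$
The first two solutions have $\Theta$ even, and the last two have $\Theta$ odd. When $\Phi(a)=0$ we may replace $Q$ by $G$ in (\ref{match}). So, up to a nonvanishing factor, the Evans function is $\Delta_e\Delta_o$, where
$$
\Delta_e=\varphi_2B_1-\varphi_1B_2,\qquad \Delta_o=(\varphi_4B_3-\varphi_3B_4)/a .
$$
Comparison with (\ref{model}) gives
\begin{equation}\label{Bs}
B_1=-P_\varsigma'(0)+\tO(a),\qquad B_3=aP_\varsigma(0)+\tO(a^2),\qquad B_2,\,B_4=\tO(a^2).
\end{equation}

\begin{theorem}\label{th2}
Fix $R>0$ and let $\nu$ be small. Every eigenvalue of (\ref{lim})--(\ref{bc}) with $|\lambda|\le R\Lambda$ lies in one of the discs of radius $\nu^{1/3}$ centered at the points $2n(n+1)$, $n\ge0$, and at the points $\lambda_j$, $j\ge0$, of Lemma \ref{scalar}. Each connected component of the union of these discs that lies in $|\lambda|\le R\Lambda$ contains as many eigenvalues as centers.
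\end{theorem}

\begin{proof}
Let $f(\lambda)$ be the value of $\varphi_2\varphi_4$ for the model system. The values of $P_\varsigma(0)$ and $P'_\varsigma(0)$ in \cite[\S14.5]{DLMF} have product $\pi^{-1}\sin\pi\varsigma$. By (\ref{Bs}),
$$
\Delta_e\Delta_o=-\pi^{-1}f(\lambda)\sin\pi\varsigma+\tO(a).
$$
The entire function $f$ has order at most $\frac12$, and its zeros are the $\lambda_j$, all simple. Hence $f(\lambda)=f(0)\prod_j(1-\lambda/\lambda_j)$, where $f(0)=\int_0^1a^2k_\mu\,ds\ge c\Lambda^{-2}$. For $|\lambda|\le R\Lambda$, Lemma \ref{scalar} and the relation $\lambda=2\varsigma(\varsigma+1)$ give
\begin{equation}\label{lower}
|f|\ge c\Lambda^{-3}\min_j\{1,|\lambda-\lambda_j|\},\qquad |\sin\pi\varsigma|\ge c\Lambda^{-1/2}\min_n\{1,|\lambda-2n(n+1)|\}.
\end{equation}
Outside the discs, the main term is at least $a^{2/3+o(1)}$ and dominates the error. Rouch\'e's theorem completes the proof.
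\end{proof}

As $\nu$ decreases, $\lambda_1$ passes through all the large sound eigenvalues. To decide whether a crossing causes instability we need the coupling between the two modes. Its leading term in $\Lambda$ cancels, but the next one does not.

\begin{theorem}\label{th3}
For every sufficiently large even $n$ there is a value
$$
\nu_n=\nu(a_n)=\bigl(4e^{4/3}+o(1)\bigr)\,n^{-1}e^{-n(n+1)/2}
$$
at which (\ref{lim})--(\ref{bc}) has a pair of eigenvalues with
$$
\mathrm{Re}\,\lambda=2n(n+1)+o(1),\qquad \mathrm{Im}\,\lambda=\pm\Bigl(\sqrt{\tfrac{128}{3\pi}}+o(1)\Bigr)a_n^{3/2},\qquad n\to\infty .
$$
Moreover, there is $c_n>0$ such that every $m$-th excited state with $\eps<c_n$ and $|\eps m-\nu_n|<c_n$ is linearly unstable with growth rate at least $c_n$.
\end{theorem}

\begin{proof}
\emph{Step 1: the crossing.} Let $a$ range over the interval on which the explicit part of (\ref{breath}) runs from $2n(n+1)-1$ to $2n(n+1)+1$. By (\ref{Bs}), (\ref{lower}) and Rouch\'e's theorem, each of $\varphi_2$ and $B_1$ has exactly one zero in the disc $|\lambda-2n(n+1)|<2$. These zeros are real. They lie within $\tO(a)$ of $\lambda_1$ and of $2n(n+1)$, respectively. They depend continuously on $a$, because the rescaled coefficients do so in $L^1$, by (\ref{kq}) and dominated convergence.

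The order of the two zeros is opposite at the two ends of the interval. So they coincide at some $a=a_n$, where we call their value $\lambda_*$. Solving (\ref{breath}) for $\Lambda$ gives the formula for $\nu_n$.

\emph{Step 2: the coupling.} In this step we use the model system at $\lambda=\lambda_1$. By Lemma \ref{scalar}, $\hat\Phi_2=k\zeta$ with $\zeta=A(s+o(1))$ in $\mathcal H$, for a real $A=\tO(1)$. By Rolle's theorem $\hat T_2$ vanishes in $(0,1)$, so $1=\hat T_2(0)\le\lambda\int_0^1|\zeta|\,ds$. Hence $A$ is moderate. So is $\tau_2$, because $\varphi_2=0$ and the inverse fundamental matrix is $\tO(1)$. Differentiation of (\ref{SL}) in $\lambda$ gives
\begin{equation}\label{der}
\tau_2\,\partial_\lambda\varphi_2=\int_0^1k\zeta^2ds=\bigl(\tfrac13+o(1)\bigr)k_0A^2 .
\end{equation}

Let $S(s)=\int_0^s(1-\sqrt2\,k)$, so that $\hat G_1=-\frac12\lambda S$. Integrate the derivative of $\hat\Phi_1\hat T_2-\hat T_1\hat\Phi_2$ and use (\ref{zeta}):
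$$
\varphi_1\tau_2=\lambda\int_0^1\Bigl[\tfrac12q\zeta_s-\bigl(3s+\tfrac12\lambda S\bigr)k\zeta\Bigr]ds .
$$
By (\ref{zeta}), $q\zeta_s$ vanishes at $s=1$ and $\int_0^1(1-\sqrt2\,k)q\zeta_s\,ds=(\lambda-2)\int_0^1Sk\zeta\,ds$. This removes the largest terms and leaves
\begin{equation}\label{coup}
\varphi_1\tau_2=\lambda\int_0^1k\Bigl[\frac{q\zeta_s}{\sqrt2}-(3s+S)\zeta\Bigr]ds
=\lambda k_0A\Bigl[\int_0^1(1-5s^2)\,ds+o(1)\Bigr]=-\bigl(\tfrac23+o(1)\bigr)\lambda k_0A .
\end{equation}
Thus $\varphi_1$, $\tau_2$ and $\partial_\lambda\varphi_2$ are moderate. Passing to the true system at $\lambda_*$ changes them by $\tO(a)$, so their asymptotic values in (\ref{der}) and (\ref{coup}) are unchanged.

\emph{Step 3: the splitting.} For two solutions of (\ref{lim}), the quantity
$$
\lambda(\Theta_1Q_2-\Theta_2Q_1)+\Phi_1\Sigma_2-\Phi_2\Sigma_1=\lambda(\Theta_1G_2-\Theta_2G_1)-\frac\kappa\mu(\Phi_1T_2-\Phi_2T_1)
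$$
is constant. For our first two solutions it is zero. Evaluate it at $x=a$ and $\lambda=\lambda_*$, where $\varphi_2=B_1=0$. This gives
$$
B_2=\bigl(\sqrt2+o(1)\bigr)\,a^3P_n(0)\,\varphi_1\tau_2/\lambda_* .
$$
Differentiation of (\ref{out}) in $\lambda$ gives $P_n(0)\,\partial_\lambda P'_\varsigma(0)=\frac12\int_0^1P_n^2\,dx$ at $\varsigma=n$. By (\ref{Bs}),
$$
\partial_\lambda B_1=-\frac{1+o(1)}{2(2n+1)P_n(0)} .
$$
Since $\lambda_*k_0\to2\sqrt2$ and $(2n+1)P_n(0)^2\to4/\pi$, we find at $\lambda_*$ that
$$
\Gamma^2:=-\frac{\varphi_1B_2}{\partial_\lambda\varphi_2\,\partial_\lambda B_1}
=\Bigl(\frac{8\sqrt2}3+o(1)\Bigr)\lambda_*k_0(2n+1)P_n(0)^2a^3=\Bigl(\frac{128}{3\pi}+o(1)\Bigr)a^3 .
$$
On the unit disc about $\lambda_*$ we have $\varphi_2B_1=\tO(1)$ and $\varphi_1B_2=\tO(a^2)$. For complex $|y|\le2$, Cauchy's estimates therefore give
$$
\Delta_e(\lambda_*+\Gamma y)=\partial_\lambda\varphi_2\,\partial_\lambda B_1\,\Gamma^2(y^2+1)+\tO(\Gamma^3+a^2\Gamma).
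$$
After division by $\partial_\lambda\varphi_2\,\partial_\lambda B_1\,\Gamma^2$, the error is $\tO(a^{1/2})$. So $\Delta_e$ has zeros $\lambda_*\pm i\Gamma+o(\Gamma)$, as claimed.

Finally, fix $n$. If no $c_n$ had the stated property, there would be excited states with $\eps\to0$ and $\eps m\to\nu_n$ whose growth rates all tend to zero. This contradicts Theorem \ref{th1}, applied to a small disc about one of the non-real eigenvalues just found.
\end{proof}

In particular, there is $c>0$ such that, for every small $\eps$, at least $c/\eps$ values of $m$ give excited states that are unstable with growth rate at least $c$.

\section{Discussion}

Two comparisons serve as checks on the limiting problem. First, $(\Theta,Q,\Phi,\Sigma)=(-x/2,-\rho/2,k,0)$ is an eigenfunction with $\lambda=4$ for every $\nu$. This is the rigid oscillation of the cloud at the trap frequency, which is exact for every $\eps$. Second, the rescaled spacings $\sqrt2(x_{j+1}-x_j)/\eps$ predicted in \cite{CPK} are
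$$
2|\log\eps|-\log|\log\eps|+2\log2-\log\tfrac12j(m-j)+o(1).
$$
For $j=m(1+s)/2$, this becomes the value $X_0+\beta$ of (\ref{Xas}) and (\ref{X0}) once $\log|\log\eps|$ is replaced by $\log\Lambda$.

The dependence on $\eps$ is different in the two regimes. The frequencies (\ref{CPK}) diverge as $\eps\to0$, so a chain with fixed $m$ is predicted to leave each resonance again. When $\eps m\to\nu>0$, the frequencies have finite limits, and a resonance can persist for all small $\eps$.

Theorem \ref{th1} does not cover the endpoints $\nu=0$ and $\nu=\frac12$, so it does not prove (\ref{CPK}) for fixed $m$. It gives no rate of convergence. It also concerns bounded sets of $\lambda$, so it can establish instability but not stability. It would be interesting to determine the whole set of $\nu$ for which (\ref{lim})--(\ref{bc}) has non-real eigenvalues, and to control the frequencies that grow as $\eps\to0$.

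\end{document}
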